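\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Banach--Mazur distance to the cross-polytope]{A short proof of a lower bound on the Banach--Mazur distance to the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_m$ be the absolute convex hull of $m=n^3$ independent standard Gaussian vectors in $\R^n$. Friedland proved that $\dBM(G_m,B_1^n)\ge cn^{4/7}(\log n)^{-C}$ with probability at least $1-2/n$. We give a short, self-contained proof, which yields the exponent $5/8$. Each vertex of an inscribed cross-polytope is replaced by a random average of generators of $G_m$. This leaves the expected determinant unchanged, and the bound follows by comparing two volumes.

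An appendix, which the main proof does not use, repeats the sampling step and obtains the bound $cn^{2/3}(\log n)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

We study how well a symmetric convex body can be approximated by a linear image of the cross-polytope $B_1^n=\conv\{\pm e_1,\dots,\pm e_n\}$.

\begin{definition}[Banach--Mazur distance]
For origin-symmetric convex bodies $K,L\subset\R^n$, the number $\dBM(K,L)$ is the infimum of those $\rho\ge1$ for which some $X\in GL(n)$ satisfies $X(L)\subset K\subset\rho X(L)$.
\end{definition}

Upper bounds on $\sup_K\dBM(K,B_1^n)$ were found by Bourgain and Szarek~\cite{BS}, Szarek and Talagrand~\cite{ST}, and Giannopoulos~\cite{Gia}. The best one is $Cn^{2/3}$, due to Friedland, Naor and Youssef~\cite{FNY}.

The lower bounds come from random polytopes of the kind introduced by Gluskin~\cite{Glu}. Put $m:=n^3$, take an $n\times m$ matrix $\Gamma$ with independent standard Gaussian columns $g_1,\dots,g_m$, and set
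$$
G_m:=\conv\{\pm g_1,\dots,\pm g_m\}.
$$
We call the vectors $\pm g_j$ the \emph{generators}. Szarek~\cite{Sza} obtained the lower bound $c\sqrt n\log n$ for the supremum. For $G_m$, and up to logarithms, Tikhomirov~\cite{Tik} obtained $n^{5/9}$ and Friedland~\cite{F1} obtained $n^{4/7}$. The exponent $5/8$ was reached independently by Friedland~\cite{F2} and Hmadi~\cite{Hma}; see the account in~\cite{F2}, whose revised version proves $c_\delta n^{5/8}(\log n)^{-1/8}$ for $\lceil(1+\delta)n\rceil$ Gaussian vectors. Later, a considerably longer variational argument~\cite{F3} gave $cn^{2/3}(\log n)^{-5/6}$ for $2n$ Gaussian vectors.

Our aim is a simple proof of the main theorem of~\cite{F1}. It comes out in the following stronger form.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and $m=n^3$,
$$
\PP\Bigl\{\dBM(G_m,B_1^n)\ge\tfrac1{10}\,n^{5/8}(\log n)^{-1/8}\Bigr\}\ge1-e^{-n/4}.
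$$
In particular, for large $n$ one has $\dBM(G_m,B_1^n)\ge n^{4/7}$ with probability at least $1-2/n$.
\end{theorem}

\subsection*{New ingredients}

A union bound can handle bases made of short averages of generators. The difficulty is to pass from these to an arbitrary basis in $G_m$. In~\cite{Tik,F1,F2} each coefficient vector is split into a sparse part and a remainder, and the remainder needs its own Gaussian analysis. The shortest of these arguments, and the closest to ours, is that of~\cite{F2}. It describes the extreme points of the set of remainders and passes to a quotient by the sparse parts. It then compresses two Gaussian clouds in every such quotient by a greedy choice of subspaces, and ends with a trace identity.

We round the whole basis at random instead. The determinant is multilinear, so independent unbiased rounding of the columns preserves it in expectation. The rounding errors enter only through their variances, and for these the bound $|g_j|\le2\sqrt n$ is enough. There is no splitting of coefficients and no compression step.

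The other ingredients are known. The reduction to the dual basis (Lemma~\ref{lem:dual}) and the use of the $r$ shortest dual vectors appear in~\cite{F2}. Playing a probability $e^{-cr^2}$ against the number of sparse matrices belongs to the scheme of~\cite{Sza,Tik}, and Lemma~\ref{lem:gauss} is a volume form of the Gram--Schmidt estimates in~\cite{Tik,F1}. The sampling is Maurey's empirical method~\cite{Pis}, which~\cite{F1} uses for a different purpose. For random rounding as a tool in random matrix theory, see~\cite{Liv}.

\subsection*{Outline of the proof and organization of the paper}

If the distance is small, then $G_m$ contains a basis whose dual vectors are short (Section~\ref{sec:prelim}). For such a basis, the volume spanned by all $n$ vectors is much larger than the volume spanned by a suitable $n-r$ of them. This cannot happen for short averages of generators (Section~\ref{sec:gauss}), yet it survives sampling (Section~\ref{sec:sampling}). Section~\ref{sec:completion} combines the two facts.

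Appendix~\ref{app:iter} is a supplement. It shows that the same lemmas give the optimal exponent $2/3$, with a smaller logarithmic loss than in~\cite{F3}.

Throughout, $n$ is sufficiently large, $c,C>0$ are absolute constants, and logarithms are natural.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We write $|\cdot|$ for the Euclidean norm and $[n]:=\{1,\dots,n\}$. For vectors $x_i\in\R^n$ and an index set $T$, let $x_T:=\bigwedge_{i\in T}x_i$, taken in increasing order, with $x_\emptyset:=1$. In the usual Euclidean structure on the exterior algebra, $|x_T|$ is the volume of the parallelepiped spanned by $(x_i)_{i\in T}$. Thus $|x_{[n]}|=|\det(x_1,\dots,x_n)|$ and
\begin{equation}\label{eq:height}
|x_T\wedge z|=|x_T|\,\dist\bigl(z,\spann\{x_i:i\in T\}\bigr).
\end{equation}

We use Gaussian concentration~\cite{Led}: if $Z$ is a standard Gaussian vector in $\R^d$ and $f$ is $1$-Lipschitz, then $\PP\{f(Z)>\EE f(Z)+t\}\le e^{-t^2/2}$ for $t\ge0$. In particular,
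\begin{equation}\label{eq:tail}
\PP\{|Z|>\sqrt d+t\}\le e^{-t^2/2}.
\end{equation}

\subsection{From Banach--Mazur to the dual basis}

The dual basis $(y_i)$ of a basis $(x_i)$ of $\R^n$ is defined by $\langle x_i,y_j\rangle=\delta_{ij}$.

\begin{lemma}[Short dual basis]\label{lem:dual}
With probability at least $1-e^{-n/3}$, both of the following hold.
\begin{enumerate}
\item[(i)] $|g_j|\le2\sqrt n$ for all $j$.
\item[(ii)] For every $\rho>\dBM(G_m,B_1^n)$ there is a basis $x_1,\dots,x_n\in G_m$ whose dual basis satisfies $\sum_i|y_i|\le2\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, (i) fails with probability at most $me^{-n/2}$. Let $f(y):=\frac1m\sum_j|\langle g_j,y\rangle|$. For a fixed unit vector $y$, this is an $m^{-1/2}$-Lipschitz function of $\Gamma$ with mean $\sqrt{2/\pi}>3/4$, so $\PP\{f(y)<3/4\}\le e^{-cm}$. Take a $1/(8\sqrt n)$-net of the unit sphere with at most $(1+16\sqrt n)^n$ points. Outside an event of probability $me^{-n/2}+(1+16\sqrt n)^ne^{-cm}\le e^{-n/3}$, (i) holds and $f\ge3/4$ on the net. Then $f$ is $2\sqrt n$-Lipschitz in $y$, and hence $f(y)\ge|y|/2$ for all $y\in\R^n$.

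Choose $X$ with $X(B_1^n)\subset G_m\subset\rho X(B_1^n)$. Its columns $x_i$ lie in $G_m$, and $\sum_i|\langle g_j,y_i\rangle|=\|X^{-1}g_j\|_1\le\rho$ for each $j$. Averaging over $j$ gives $\sum_if(y_i)\le\rho$, which proves (ii).
\end{proof}

\section{Volumes of sparse families}\label{sec:gauss}

\begin{definition}[Sparse family]
A family $v_1,\dots,v_p$ with $p\le n$ is \emph{$M$-sparse} if each $v_i$ is an average of $s_i\ge1$ generators, repetitions allowed, and $s_1+\dots+s_p\le M$.
\end{definition}

Record a term $\pm g_j$ of the $i$th average as the triple $(i,j,\pm)$, and pad the list of triples with blanks to length $M$. Each record determines vectors $b_i\in\R^m$, not depending on $\Gamma$, with $|b_i|\le1$ and $v_i=\Gamma b_i$. The number of records is at most
\begin{equation}\label{eq:count}
(2mn+1)^M\le n^{5M}.
\end{equation}

\begin{lemma}[Gaussian volume ratio]\label{lem:gauss}
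Let $1\le k\le p\le n$, $d:=n-p+k$ and $t\ge0$. Fix $b_1,\dots,b_p\in\R^m$ with $|b_i|\le1$, and put $v_i:=\Gamma b_i$. With probability at least $1-e^{-kt^2/2}$,
$$
|v_{[p]}|\le(\sqrt d+t)^k\,|v_{[p-k]}|.
$$
\end{lemma}

\begin{proof}
Choose orthonormal $q_1,\dots,q_p\in\R^m$ with $b_i\in\spann\{q_1,\dots,q_i\}$. The vectors $w_i:=\Gamma q_i$ are independent standard Gaussian vectors, and $v_{[j]}=\bigl(\prod_{i\le j}\langle b_i,q_i\rangle\bigr)w_{[j]}$ for every $j$. Since $|\langle b_i,q_i\rangle|\le1$, it is enough to prove the inequality for the $w_i$.

Let $P$ be the orthogonal projection onto $\{w_1,\dots,w_{p-k}\}^\perp$, which has rank $d$ almost surely. By \eqref{eq:height} and the AM--GM inequality,
$$
\frac{|w_{[p]}|}{|w_{[p-k]}|}\le\prod_{i>p-k}|Pw_i|\le\Bigl(\frac1k\sum_{i>p-k}|Pw_i|^2\Bigr)^{k/2}.
$$
Given $P$, the last sum is the squared norm of a standard Gaussian vector in dimension $dk$. By \eqref{eq:tail}, it exceeds $k(\sqrt d+t)^2$ with probability at most $e^{-kt^2/2}$.
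\end{proof}

\section{Volumes under random sampling}\label{sec:sampling}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $x_1,\dots,x_n$ be a basis of $\R^n$ with dual basis $(y_i)$, and let $D:=|x_{[n]}|$. Let $v_1,\dots,v_n$ be independent random vectors with $\EE v_i=x_i$ and $\EE|v_i-x_i|^2\le\sigma_i^2$. Then $\EE|v_{[n]}|^2\ge D^2$, and for every $T\subset[n]$,
$$
\EE|v_T|^2\le D^2\prod_{i\notin T}|y_i|^2\prod_{i\in T}\bigl(1+\sigma_i^2|y_i|^2\bigr).
$$
\end{lemma}

\begin{proof}
Multilinearity and independence give $\EE v_{[n]}=x_{[n]}$, so the first claim follows from Jensen's inequality.

The distance from $x_i$ to the span of all the other $x_j$ is $1/|y_i|$. Adding the missing vectors one at a time and using \eqref{eq:height}, we get
\begin{equation}\label{eq:faces}
|x_U|\le D\prod_{i\notin U}|y_i|\qquad(U\subset[n]).
\end{equation}
Put $z_i:=v_i-x_i$ and expand $v_T=\sum_{S\subset T}\pm z_S\wedge x_{T\setminus S}$. If $i$ belongs to exactly one of $S,S'$, the inner product of the two corresponding terms is linear in $z_i$, so it has mean zero. Therefore
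\begin{equation}\label{eq:orth}
\EE|v_T|^2=\sum_{S\subset T}\EE|z_S\wedge x_{T\setminus S}|^2.
\end{equation}
By \eqref{eq:height} and \eqref{eq:faces}, the term indexed by $S$ is at most
$$
|x_{T\setminus S}|^2\prod_{i\in S}\sigma_i^2\le D^2\prod_{i\notin T}|y_i|^2\prod_{i\in S}\sigma_i^2|y_i|^2.
$$
Summing over $S\subset T$ gives the second claim.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
$$
r:=\bigl\lceil3(n^3\log n)^{1/4}\bigr\rceil,\qquad N:=\lceil n^3/r^2\rceil.
$$
Then $r\le n\le N$ and $10N\log n\le20n^3r^{-2}\log n\le r^2/4$.

\subsubsection*{Step 1: the good event.}
Apply Lemma~\ref{lem:gauss} with $p=n$, $k=r$ and $t=\sqrt r$, and take a union bound using \eqref{eq:count}. Outside an event of probability $n^{10N}e^{-r^2/2}\le e^{-r^2/4}$,
\begin{equation}\label{eq:good}
|v_{[n]}|^2\le(4r)^r\,|v_{[n-r]}|^2\quad\text{for every $2N$-sparse family }v_1,\dots,v_n.
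\end{equation}
Hence \eqref{eq:good} and both parts of Lemma~\ref{lem:dual} hold with probability at least $1-e^{-n/4}$. Fix such a $\Gamma$.

\subsubsection*{Step 2: sampling.}
Let $\rho>\dBM(G_m,B_1^n)$ and take the basis from Lemma~\ref{lem:dual}(ii), so that $\beta:=\sum_i|y_i|\le2\rho$. Order it so that $|y_1|\ge\dots\ge|y_n|$. The last $r$ of these numbers have average at most $\beta/n$, so their product is at most $(\beta/n)^r$. The integers $s_i:=\lceil N|y_i|/\beta\rceil$ satisfy
\begin{equation}\label{eq:si}
\sum_is_i\le N+n\le2N,\qquad\sum_i\frac{|y_i|^2}{s_i}\le\frac{\beta^2}N.
\end{equation}
Since $x_i\in G_m$, some probability distribution on the generators has mean $x_i$. Let $v_i$ be the average of $s_i$ samples from it, all samples being independent. Then $(v_i)$ is always $2N$-sparse and $\EE v_i=x_i$. By Lemma~\ref{lem:dual}(i), $\EE|v_i-x_i|^2\le4n/s_i$.

\subsubsection*{Step 3: comparing the volumes.}
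Lemma~\ref{lem:sampling}, \eqref{eq:good} and \eqref{eq:si} give
$$
D^2\le\EE|v_{[n]}|^2\le(4r)^r\,\EE|v_{[n-r]}|^2\le D^2\Bigl(\frac{4r\beta^2}{n^2}\Bigr)^r\exp\Bigl(\frac{4n\beta^2}N\Bigr).
$$
Put $u:=4r\beta^2/n^2$. The choice of $N$ gives $4n\beta^2/N\le ru$. Thus $1\le ue^u$, and so $u\ge1/2$. It follows that
$$
\rho\ge\frac\beta2\ge\frac n{\sqrt{32r}}\ge\frac1{10}\,n^{5/8}(\log n)^{-1/8}.
$$
Letting $\rho$ decrease to $\dBM(G_m,B_1^n)$ finishes the proof.
\end{proof}

\appendix

\section{Iterated sampling and the exponent $2/3$}\label{app:iter}

In \eqref{eq:orth} we estimated each error $z_i$ by its full length. If the family being sampled is already sparse, Lemma~\ref{lem:gauss} gives a better estimate. To use this, we halve the number of samples repeatedly, as in a chaining argument.

\begin{theorem}\label{thm:sharp}
For all sufficiently large $n$ and $m=n^3$, with probability at least $1-e^{-n/4}$,
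$$
\dBM(G_m,B_1^n)\ge cn^{2/3}(\log n)^{-1/2}.
$$
\end{theorem}

\begin{proof}
This time set
$$
r:=\lceil n^{2/3}\log n\rceil,\quad N:=\lfloor n^{4/3}/\log n\rfloor,\quad H:=96n^{4/3},\quad L:=\lceil\log_2n\rceil.
$$

\subsubsection*{Step 1: the good event.}
Use Lemma~\ref{lem:gauss} with $t^2=12M(\log n)/k$, together with \eqref{eq:count}. Outside an event of probability $\sum_{M\ge n}n\cdot n^{5M}n^{-6M}\le e^{-n}$, the following holds for every integer $M\ge n$, every $M$-sparse family $v_1,\dots,v_p$ and every $1\le k\le p$:
\begin{equation}\label{eq:goodall}
|v_{[p]}|^2\le\Bigl(2(n-p+k)+\frac{24M\log n}k\Bigr)^k|v_{[p-k]}|^2.
\end{equation}
Fix $\Gamma$ satisfying this and both parts of Lemma~\ref{lem:dual}. It suffices to rule out a basis $x_1,\dots,x_n\in G_m$ with $\beta^2\le10^{-5}N$, where $\beta=\sum_i|y_i|$.

Suppose there is one. Define $D$ and $s_i$ as before, so that \eqref{eq:si} holds, and write $s(R):=\prod_{i\in R}s_i$. Put $v^{L+1}_i:=x_i$. For $\ell=L,\dots,0$, let $v^\ell_i$ be the average of $2^\ell s_i$ samples from a distribution on the generators with mean $v_i^{\ell+1}$. All samples at one level are independent given the previous levels. Define
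$$
Q^\ell_d:=\EE\sum_{R\subset[n],\,|R|=d}\frac{|v^\ell_{[n]\setminus R}|^2}{s(R)}\qquad(d\ge0).
$$
By \eqref{eq:faces} and \eqref{eq:si}, $Q_d^{L+1}\le D^2(10^{-5})^d/d!$ for all $d$.

\subsubsection*{Step 2: one round of sampling.}
Let $0\le\ell\le L$ and $\lambda:=2^\ell$. We claim that
\begin{equation}\label{eq:rec}
Q_d^\ell\le\sum_{k\ge0}\binom{d+k}k\Bigl(\frac{2(d+k)}\lambda+\frac Hk\Bigr)^kQ_{d+k}^{\ell+1},
\end{equation}
where the power is read as $1$ when $k=0$.

Condition on $w:=v^{\ell+1}$ and put $z_i:=v_i^\ell-w_i$. For each $i$ let $\xi_i$ be one further independent sample from the $i$th distribution. Any linear map $F$ into a Euclidean space satisfies $\EE|Fz_i|^2\le(\lambda s_i)^{-1}\EE|F\xi_i|^2$. Take $S\subset T\subset[n]$ with $|T|=n-d$ and $|S|=k\ge1$. Replacing $z_i$ by $\xi_i$ for each $i\in S$ in turn gives the first inequality in
$$
\EE|z_S\wedge w_{T\setminus S}|^2\le\frac{\EE|\xi_S\wedge w_{T\setminus S}|^2}{\lambda^ks(S)}\le\Bigl(\frac{2(d+k)}\lambda+\frac Hk\Bigr)^k\frac{|w_{T\setminus S}|^2}{s(S)}.
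$$
For $\ell<L$, the second inequality is \eqref{eq:goodall} for the $4\lambda N$-sparse family consisting of $(w_i)_{i\in T\setminus S}$ followed by $(\xi_i)_{i\in S}$. For $\ell=L$, it follows from $|\xi_i|^2/\lambda\le4\le H/k$.

Insert this bound in \eqref{eq:orth}, whose proof does not require $w$ to be a basis, with $T=[n]\setminus R$. Divide by $s(R)$, sum over $|R|=d$, and average over $w$. Each set of size $d+k$ arises as $R\cup S$ in $\binom{d+k}k$ ways, which proves \eqref{eq:rec}.

\subsubsection*{Step 3: iteration.}
Assume that $Q_d^{\ell+1}\le A\alpha^d/d!$ for all $d$, with $\alpha\le10^{-4}$. Apply \eqref{eq:rec}, using $(a_1+a_2+a_3)^k\le\sum_j(3a_j)^k$ and $k!\le k^k\le e^kk!$. This gives
\begin{align*}
\frac{d!\,Q_d^\ell}{A\alpha^d}
&\le\sum_{k\ge0}\frac1{k!}\Bigl(\frac{2\alpha d}\lambda+2\alpha k+\frac{\alpha H}k\Bigr)^k
\le e^{6\alpha d/\lambda}+\sum_{k\ge1}(6e\alpha)^k+\sum_{k\ge1}\frac{(3\alpha H)^k}{(k!)^2}\\
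&\le e^{6\alpha d/\lambda}+1+e^{2\sqrt{3\alpha H}}
\le e^{6\alpha d/\lambda}\,e^{n^{2/3}/2},
\end{align*}
because $2\sqrt{3\alpha H}\le0.34\,n^{2/3}$. So one round multiplies $A$ by $e^{n^{2/3}/2}$ and $\alpha$ by $e^{6\alpha/\lambda}$.

We start from $A=D^2$ and $\alpha=10^{-5}$. Since $\sum_\ell2^{-\ell}\le2$, induction shows that $\alpha$ stays below $10^{-5}e^{12\cdot10^{-4}}<10^{-4}$. There are $L+1\le2\log n$ rounds, so
\begin{equation}\label{eq:upper}
Q_r^0\le D^2e^r\,\frac{10^{-4r}}{r!}\le D^2\Bigl(\frac{e^2}{10^4r}\Bigr)^r.
\end{equation}

\subsubsection*{Step 4: comparing the volumes.}
The family $v^0$ is $2N$-sparse in any order, and $48N\log n\le r^2$. Hence \eqref{eq:goodall} gives $|v^0_{[n]}|^2\le(3r)^r|v^0_{[n]\setminus R}|^2$ whenever $|R|=r$. Every round preserves the expected determinant, so $\EE|v^0_{[n]}|^2\ge D^2$. Two applications of the AM--GM inequality, together with \eqref{eq:si} and $rN\le2n^2$, give
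$$
\sum_{|R|=r}\frac1{s(R)}\ge\binom nr\Bigl(\prod_{i=1}^ns_i\Bigr)^{-r/n}\ge\Bigl(\frac nr\cdot\frac n{2N}\Bigr)^r\ge4^{-r}.
$$
Therefore $Q_r^0\ge D^2(12r)^{-r}$, which contradicts \eqref{eq:upper}.
\end{proof}

\end{document}
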